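\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{asm}{Assumption}
\newtheorem{lemA}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\bar k}

\begin{document}
\title{Identification, Inference, and Learning\\ under Arbitrary Convex Tax Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, for every convex tax schedule, how much one cross-section of incomes reveals about the elasticity of taxable income.
With general preferences and continuously distributed heterogeneity, the compensated elasticity is point identified wherever the graph of the marginal rate lies on no $C^1$ curve.
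Elsewhere it can take any positive value, even without income effects.
With $s$-H\"older densities, $s\le 1$, the minimax estimation error and the minimax length of honest confidence sets equal, up to constants, an index computed from the schedule.
This holds at every sample size $n$ and allows for fuzzy bunching and binned data.
For example, $J$ brackets give the rate $J^{-s}+n^{-1/2}$ in the isoelastic model.
Finally, without income effects, a government can learn the optimal nonlinear tax from bunching alone.
Its regret over $N$ taxpayers has order $N^{1/(2r+1)}$ for densities of smoothness $r$, which could not be improved even by observing preferences.
Policies confined to very smooth schedules incur regret of order nearly $\sqrt N$, whether or not they randomize.
\end{abstract}

\section{Introduction}

Bunching designs, introduced by Saez (2010) and developed by Chetty et al.\ (2011), infer behavioral responses from a single income distribution observed under a single tax schedule.
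Their central difficulty is that the mass at a kink confounds the elasticity with an unobserved part of the ability distribution.
Blomquist et al.\ (2021) and Bertanha, McCallum, and Seegert (2023) showed that a kink therefore does not identify the elasticity.
The literature has responded by restricting the population.
The latter authors obtain bounds from a Lipschitz condition, and Goff (2026) from concavity conditions.
Pollinger (2024) and Song (2024) restore point identification by assuming an analytic counterfactual density.
Huang (2026) finds the minimax rate for one shrinking kink under a H\"older condition.

This paper treats the schedule itself as the source of identification.
We ask what a cross-section reveals under an arbitrary convex schedule, how precisely, and whether that is enough to set taxes optimally.

Our first result is a dichotomy (Theorem~\ref{thm:id}).
We allow income effects and heterogeneity of any dimension, and require only continuous densities.
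The compensated elasticity at a given point is identified if the graph of the marginal rate is not contained in a $C^1$ curve near that point.
Otherwise the identified set is $(0,\infty)$ at every population without income effects.
Kinks fall on the negative side, since the graph consists of separate horizontal segments.
A change in the \emph{slope} of the marginal rate falls on the positive side.
A schedule that is rough throughout an interval also identifies income effects and, under analyticity, the income distribution under other convex schedules.

Our main result is quantitative (Theorem~\ref{thm:main}).
We define an index $\ep_n$ through a convex least squares problem involving only the schedule and the resolution of the data.
We show that $\ep_n$ is the order of both the minimax error and the minimax length of honest confidence sets.
The constants are uniform over schedules and sample sizes.
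The theorem covers the isoelastic model and the model with general preferences.
Huang's rate for a kink without background mass is the special case of one kink and exact data.
Other cases give positive conclusions: with $J$ brackets and a Lipschitz density, root-$n$ inference in the isoelastic model is possible exactly when $J\gtrsim\sqrt n$.

The procedure attaining $\ep_n$ inverts a test after correcting the data under the null, as in Song (2024).
It replaces polynomial extrapolation by an instrument, namely the part of the schedule's steepness that no H\"older function can fit.
Residuals of this kind are used by Armstrong, Koles\'ar, and Kwon (2020) in linear regression, building on Donoho (1994).
Here the unknown density multiplies the parameter, and the key step is a monotonicity property of the residual that survives this nonlinearity.

Our third result concerns policy (Theorem~\ref{thm:learn}).
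Replacing an optimal smooth schedule by $J$ brackets costs $O(J^{-2})$ in welfare, but the fraction of taxpayers who bunch does not vanish as $J$ grows.
Information about elasticities is therefore almost free.
We use this to learn the optimal nonlinear tax at the rate that would be optimal if preferences were observed.
With binary choices, regret has order $\sqrt N$ even for concave objectives (Kleinberg and Leighton, 2003; Cesa-Bianchi, Colomboni, and Kasy, 2025).
We show that nearly the same barrier applies to smooth schedules in our model, and that brackets break it.
That menus can substitute for full feedback has been shown for dynamic pricing by Dai, Lin, and Slivkins (2026).
Our instrument is an ordinary bracket system, and types may be infinite-dimensional.

Section~\ref{sec:frame} sets out the framework.
Sections~\ref{sec:id} and~\ref{sec:inf} treat identification and inference.
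Section~\ref{sec:learn} treats optimal taxation, and Section~\ref{sec:conc} concludes.
All proofs are in the Appendix.

\subsection{Notation}
For a function $q$ on a subset of $\R$, let $[q]_s=\sup_{x\ne x'}|q(x)-q(x')|/|x-x'|^s$.
We write $u\lesssim v$ if $u\le Cv$ for a constant $C$ depending only on the fixed parameters of the model, and $u\asymp v$ if also $v\lesssim u$.
The $L^2[0,1]$ norm is $\|\cdot\|$.

\section{Econometric Framework}\label{sec:frame}

Units choose income $y\in\mathcal Y=[y_-,y_+]\subset(0,\infty)$ and consume $c=A(y)$.
The function $A$ is known and concave.
The marginal rate $\tau(y)=1-A'(y+)$ is thus nondecreasing, and it takes values in a fixed interval $[\tau_-,\tau_+]$ with $\tau_+<1$.
We write $\omega=-\log(1-\tau)$ and call $\mathcal Y\times[\tau_-,\tau_+]$ the rectangle.

\subsection{Isoelastic Model}
In the isoelastic model, utility is $c-\frac{\eta_i}{1+1/\theta}(y/\eta_i)^{1+1/\theta}$, where $\eta_i$ is ability and $\theta>0$ is the elasticity.
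Let $F$ be the distribution function of $\log\eta_i$.
Under a smooth schedule, log income has density
\[
F'(\log y+\theta\omega)\,(1+\theta\omega'),\qquad \omega'=d\omega/d\log y,
\]
as in Saez (2001).
The first factor is unknown but continuous.
The second is known up to $\theta$.
They can be separated when the second is less regular than the first, and our results make this precise.

\subsection{Utility Model}
\begin{asm}\label{a:util}
Unit $i$ maximizes a strictly quasi-concave $C^1$ utility $u_i(c,y)$ with $\partial_cu_i>0$.
\end{asm}
A population is a distribution of such utilities.
It is quasi-linear if $u_i=c-v_i(y)$.
Let $Y_i^*$ be the chosen income, and define
\[
R_i(y,c)=1+\frac{\partial_yu_i(c,y)}{\partial_cu_i(c,y)},\qquad H(y,c,\tau)=P(R_i(y,c)\le\tau).
\]
Here $R_i$ is the marginal rate at which unit $i$ is indifferent about earning slightly more.

\begin{asm}\label{a:cont}
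$H$ is $C^1$ on $\mathcal Y\times\R\times[\tau_-,\tau_+]$, and the functions
\[
a=y\{\partial_yH+(1-\tau)\partial_cH\},\qquad b=(1-\tau)\partial_\tau H
\]
are positive.
\end{asm}
Consider the linear budget through $(y,c)$ with rate $\tau$.
By Proposition~\ref{p:obs} below, $a$ is the counterfactual density of log income at $\log y$ under this budget.
Rotating the budget around $(y,c)$ moves the income quantile located at $y$ with elasticity
\[
\theta=b/a
\]
with respect to $1-\tau$.
This compensated elasticity is our parameter of interest.
Under further regularity it is the mean compensated elasticity of the units at $y$ (Hoderlein and Mammen, 2007).
In the isoelastic model, $H=F(\log y+\theta\omega)$ and $b/a$ is the structural elasticity.

\subsection{Structural Equation}
Draw the graph of $\omega$ against $\log y$ and fill each jump with a vertical segment.
The resulting monotone curve is parametrized by $t=\log y+\omega\in[t_-,t_+]$.
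Write $(y_t,\tau_t,\omega_t)$ for the values at $t$, and put
\[
\gamma(t)=(y_t,A(y_t),\tau_t),\qquad k(t)=d\omega_t/dt\in[0,1].
\]
The \emph{steepness} $k$ exists almost everywhere.
It equals $0$ within a bracket, $1$ at a kink, and $\omega'/(1+\omega')$ where the rate rises smoothly.
We abbreviate $a(\gamma(t))$ and $\theta(\gamma(t))$ to $a(t)$ and $\theta(t)$.

\begin{prop}\label{p:obs}
Under Assumption~\ref{a:util}, $P(Y_i^*\le y)=H(y,A(y),\tau(y))$ for $y<y_+$.
Under Assumptions~\ref{a:util} and~\ref{a:cont}, $Y_i^*$ has the law of $y_Z$, where $Z$ has atoms $H(\gamma(t_-))$ at $t_-$ and $1-H(\gamma(t_+))$ at $t_+$, and in between has density
\begin{equation}\label{e:f}
f(t)=a(t)\{1+(\theta(t)-1)k(t)\}.
\end{equation}
\end{prop}
The first statement is due, in an equivalent form, to Blomquist et al.\ (2015).
Equation~\eqref{e:f} describes bunchers and non-bunchers with one formula.

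\subsection{Optimization Frictions}
\begin{asm}\label{a:cell}
The interval $(y_-,y_+)$ is partitioned into known intervals, possibly single points, called cells.
The endpoints $y_\pm$ form two further cells.
The observations $Y_1,\dots,Y_n$ are i.i.d., and $Y_i$ lies in the same cell as $Y_i^*$.
\end{asm}
This covers exact data, binned data, and the excluded windows of Blomquist et al.\ (2021) and Song (2024).
Errors within a cell are unrestricted, so we treat the cell of $Y_i$ as the datum.

The map $t\mapsto y_t$ pulls the interior cells back to intervals of $t$, which we also call cells.
A kink belongs to a cell of positive length even with exact data.
Let $X_i$ be the midpoint of the $t$-cell of unit $i$.
Let $\nu$ be the image of Lebesgue measure on $(t_-,t_+)$ under the map sending each point to the midpoint of its cell.
For a midpoint $x$, let $\bk(x)$ and $\bar f(x)$ be the averages of $k$ and $f$ over its cell, or their values if the cell is a point.
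Apart from the two corner atoms, $X_i$ has density $\bar f$ with respect to $\nu$.

Let $\Gamma$ be the closed set of points $(y_t,\tau_t)$ for which $t$ is not interior to a cell.
Knowing the distribution of the data is equivalent to knowing $H(\gamma(t))$ at these points.

\section{Identification}\label{sec:id}

Fix $t_0\in(t_-,t_+)$ and let $\theta_0=\theta(t_0)$.
In this section, all marginal rates lie in $(\tau_-,\tau_+)$.

\begin{define}
The schedule is \emph{smooth at $t_0$} if some $C^1$ function $G$, defined near $x_0=(y_{t_0},\tau_{t_0})$, satisfies $G(x_0)=0$ and $\nabla G(x_0)\ne0$ and vanishes on $\Gamma$ near $x_0$.
Otherwise it is \emph{rough at $t_0$}.
\end{define}

\begin{thm}\label{thm:id}
Let Assumptions~\ref{a:util}--\ref{a:cell} hold.
\begin{enumerate}
\item[(i)] If the schedule is rough at $t_0$, then $a(t_0)$ and $\theta_0$ are point identified.
\item[(ii)] If it is smooth at $t_0$, then at every quasi-linear population the identified set for $\theta_0$ is $(0,\infty)$, even if quasi-linearity is known.
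\item[(iii)] Suppose it is rough at every $t$ in an open interval.
Among populations with $C^\infty$ function $H$, every partial derivative of $H$ at these points $\gamma(t)$ is identified.
Among populations with real-analytic $H$, the whole function $H$ is identified.
\end{enumerate}
\end{thm}

For an example of (i), suppose incomes are exact, $\omega$ is continuous, and $\omega'$ jumps from $\omega'_-$ to $\omega'_+$.
Formula-based schedules such as the German income tax have points of this kind.
Nobody bunches there, but the density of log income jumps from $h_-$ to $h_+$, and
\[
\theta_0=\frac{h_+-h_-}{\omega'_+h_--\omega'_-h_+}.
\]
For an example of (iii), take exact data and a continuous, strictly increasing $\tau$ with $\tau'=0$ almost everywhere.
Its graph has horizontal and vertical tangents in every neighborhood.
Part (iii) then identifies the income effect through $\partial_cH$.
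In the analytic case, Proposition~\ref{p:obs} gives the income distribution under every convex schedule with rates in $[\tau_-,\tau_+]$.

\paragraph{Comparison to existing results}
A schedule with finitely many brackets is smooth at every $t_0$.
Part (ii) thus extends the negative conclusion of Blomquist et al.\ (2021), for general preferences, to its exact boundary.
Song (2024) combines analyticity with a structural model that links the two sides of a kink, whereas part (iii) uses no such model.
Ekeland, Heckman, and Nesheim (2004) identify hedonic models from one market by combining nonlinear prices with additive separability, which we do not assume.

\section{Bunching Confidence Region}\label{sec:inf}

\subsection{Roughness Index}
Measure the distance between two triples $(y,c,\tau)$ by the larger of $|\Delta\log y|+|\Delta\omega|$ and $|\Delta c|/\{y_+(1-\tau_-)\}$.
The distance between $\gamma(t)$ and $\gamma(t')$ is then $|t-t'|$.

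\begin{asm}\label{a:hold}
For known $s\in(0,1]$ and $L$, the functions $a$ and $\theta$ take values in $[1/L,L]$ and are $s$-H\"older with constant $L$.
\end{asm}
Let $1/(2a_0)$ be the length of the range of $\log y+\omega$ on the rectangle.
We take $L\ge\max\{2,2a_0,2/a_0\}$, so that the constant density $a_0$ and the elasticity $1$ satisfy the bounds with room to spare.

The \emph{general model} consists of all populations satisfying Assumptions~\ref{a:util}, \ref{a:cont}, and~\ref{a:hold}.
The \emph{isoelastic model} consists of the isoelastic ones among them.
For $\ep\in(0,1]$, let $W(\ep)$ be the set of midpoints within $\ep^{1/s}$ of $t_0$ in the general model, and the set of all midpoints in the isoelastic model.
Define
\begin{equation}\label{e:D}
D(\ep)^2=\min_{[q]_s\le1/\ep}\int_{W(\ep)}(\bk-q)^2\,d\nu .
\end{equation}
This is the squared distance of the observed steepness from a H\"older ball.
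It is bounded and nondecreasing in $\ep$.
With the convention $\inf\emptyset=1$, set
\[
\ep_n=\inf\{\ep\in(0,1]:n\ep^2D(\ep)^2\ge1\},\qquad \ep_\infty=\inf\{\ep\in(0,1]:D(\ep)>0\}.
\]

\subsection{Testing Procedure}
Fix $\alpha\in(0,1/2)$.
If $\ep_n=1$, report $\hat\theta=1$ and $\mathcal C_n=[1/L,L]$.
Otherwise proceed as follows.
\begin{enumerate}
\item Choose $\ep\le\min\{1,2\ep_n\}$ with $n\ep^2D(\ep)^2\ge1$.
\item Let $q^*$ solve \eqref{e:D}.
Put $z=\bk-q^*$ on $W(\ep)$ and $z=0$ elsewhere, and let $S=\int z\bk\,d\nu$.
\item For $\vartheta\in[1/L,L]$, compute
\[
M_n(\vartheta)=\frac1{nS}\sum_{i=1}^n\frac{z(X_i)}{1+(\vartheta-1)\bk(X_i)},
\]
where units at $y_\pm$ contribute zero.
\item Let $\hat\theta$ be the smallest minimizer of $|M_n|$, and let
\[
\mathcal C_n=\{\vartheta\in[1/L,L]:|M_n(\vartheta)|\le(7L^4+L^2\alpha^{-1/2})\ep\}.
\]
\end{enumerate}
The denominator in $M_n$ removes the factor in braces in \eqref{e:f} when $\vartheta$ is the true value.
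What remains is a H\"older function, to which $z$ is nearly orthogonal.

\begin{thm}\label{thm:main}
Let Assumption~\ref{a:cell} hold.
In each of the two models, with suprema taken over its populations, the following are true.
\begin{enumerate}
\item[(i)] $\sup E|\hat\theta-\theta_0|\lesssim\ep_n$.
Moreover, $P(\theta_0\in\mathcal C_n)\ge1-\alpha$ for every population, and $\sup E\operatorname{diam}\mathcal C_n\lesssim\ep_n$.
\item[(ii)] Every estimator $\tilde\theta$ has $\sup E|\tilde\theta-\theta_0|\gtrsim\ep_n$.
Every confidence set $\tilde{\mathcal C}$ with coverage at least $1-\alpha$ throughout the model has $\sup E\operatorname{diam}\tilde{\mathcal C}\gtrsim\ep_n$.
\item[(iii)] The supremum of the diameter of the identified set for $\theta_0$ is $\asymp\ep_\infty$.
\end{enumerate}
The constants depend only on $s$, $L$, $\alpha$, and the rectangle.
They do not depend on the schedule, the cells, $t_0$, or $n$.
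\end{thm}

In particular, the isoelastic elasticity is identified throughout the model if and only if $\bk$ agrees $\nu$-almost everywhere with no $s$-H\"older function.

\subsection{Leading Designs}
In the next result, constants may also depend on the fixed features named in each case.
Incomes outside the stated windows are exact.

\begin{cor}\label{c:ex}
\begin{enumerate}
\item[(a)] \emph{One kink.}
Let $\omega$ be constant except for a jump of size $\Delta$, and let $t_0$ lie on the vertical segment.
Let the kink lie in a window of log-length $\sigma\ge0$ that stays a fixed distance from $y_\pm$.
In both models,
\[
\ep_n\asymp\min\Big\{1,\ \frac{(\Delta+\sigma)^{1+s}}{\Delta}+\frac{\sqrt{\Delta+\sigma}}{\Delta\sqrt n}\Big\}.
\]
\item[(b)] \emph{One change of slope.}
Fix a schedule with continuous $\tau$ whose steepness is Lipschitz on each side of $t_0$ and jumps at $t_0$.
In both models, $\ep_n\asymp n^{-s/(2s+1)}$.
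\item[(c)] \emph{Many brackets.}
Take $J\ge2$ brackets of equal log-length, with jumps in $\omega$ of order $1/J$.
Let each kink lie in a window extending at most a quarter of a bracket on each side.
Then $\ep_n\asymp J^{-s}+n^{-1/2}$ in the isoelastic model and $\ep_n\asymp J^{-s}+n^{-s/(2s+1)}$ in the general model.
\item[(d)] \emph{Best possible designs.}
For every schedule, $\ep_n\gtrsim n^{-1/2}$ in the isoelastic model and $\ep_n\gtrsim n^{-s/(2s+1)}$ in the general model.
\end{enumerate}
\end{cor}
Part (a) with $\sigma=0$ recovers Huang's (2026) rate.
By (c) and (d), a sufficiently fine bracket system is rate optimal among all convex schedules.

\section{Application to Optimal Taxation}\label{sec:learn}

Now let utility be $c-v_i(y)$, with incomes and marginal rates in $[0,1]$.
Then $R_i(y)=1-v_i'(y)$ and $H(y,x)=P(R_i(y)\le x)$.
Suppose that $R_i(y)+\kappa y$ is strictly decreasing for every unit, where $\kappa\ge0$ is known.
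A right-continuous marginal rate $\tau:[0,1]\to[0,1]$ is \emph{admissible} if $\tau(y)+\kappa y$ is nondecreasing.
This includes all convex schedules, and for $\kappa>0$ it allows moderately falling rates.
Under an admissible schedule, $Y_i^*>y$ if and only if $R_i(y)>\tau(y)$, for $y<1$.

Each unit has an observed welfare weight $g_i\in[0,L]$.
Welfare $V(\tau)$ is expected revenue plus the expected weighted change in utility relative to no taxation, with no tax due at zero income.
Unit $i$ pays $\int_0^1\tau\one\{R_i>\tau\}\,dy$ and has utility $\int_0^1(R_i-\tau)_+\,dy$ up to a constant.
Therefore
\begin{equation}\label{e:V}
V(\tau)=\int_0^1\!\!\int_0^{\tau(y)}\psi(y,x)\,dx\,dy,\qquad
\psi(y,x)=E[(1-g_i)\one\{R_i(y)>x\}]-x\,\partial_xH(y,x).
\end{equation}
This is the demand-profile representation of Wilson (1993).
The case $g_i=0$ is revenue maximization.

Fix an integer $r\ge1$ and $L\ge2$.
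Let $\mathcal K$ be the set of $\tau:[0,1]\to[1/L,1-1/L]$ whose weak derivatives up to order $r$ are bounded by $L$ and which satisfy $\tau'+\kappa\ge1/L$.
It is closed and convex in $L^2[0,1]$.

\begin{asm}\label{a:reg}
$H$ is $C^{r+1}$ on $[0,1]^2$, with derivatives bounded by $L$.
For some $\tau^*\in\mathcal K$ and all $(y,x)\in[0,1]^2$,
\[
(x-\tau^*(y))\,\psi(y,x)\le-(x-\tau^*(y))^2/L .
\]
\end{asm}
The inequality says that welfare has a nondegenerate peak at $\tau^*$ among admissible schedules.

Units $i=1,\dots,N$ are drawn independently and arrive in order.
A policy assigns an admissible $\tau_i$ to unit $i$, using past incomes and weights and possibly randomizing.
A unit whose intended income is within $\sigma\ge0$ of a kink may be observed anywhere within $\sigma$ of that kink.
Other incomes are exact, and welfare is evaluated at intended incomes.
The \emph{regret} of a policy is the supremum of $\sum_{i\le N}E[V(\tau^*)-V(\tau_i)]$ over populations satisfying these conditions.

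\subsection{Bracket Policy}
Put $L_1=L^2+2L$, $\varrho=\{1-(LL_1)^{-2}\}^{1/2}$, and $m_0=\lceil\max\{r,L(L+\kappa)\}\rceil$.
If $20m_0\sigma>1$, post a fixed element of $\mathcal K$.
Otherwise start from any $\tau\in\mathcal K$, and treat successive cohorts $\ell=0,1,\dots$ of size $n=\lceil\varrho^{-\ell}\rceil$ as follows.
\begin{enumerate}
\item Let $\epsilon=\max\{n^{-r/(2r+1)},20m_0\sigma\}$.
Cut $[0,1]$ into $B=\lceil\epsilon^{-1/r}\rceil$ equal blocks, and each block into $m_0\lceil\epsilon^{1/r-1}\rceil$ equal bins.
Let $\lambda$ be the bin width and $y_j=j\lambda$.
\item With $\Delta_j=\tau(y_{j+1})-\tau(y_j)+\kappa\lambda$, post the marginal rate
\[
\tau^\sharp(y)=\tau(y_j)-\kappa(y-y_j)+\Delta_j\one\{y\ge y_j+\lambda/4\},\qquad y_j\le y\le y_{j+1}.
\]
\item Let $n_j$ and $n_j'$ count the incomes in $(y_j,y_j+\lambda/2]$ and $(y_j+\lambda/2,y_{j+1})$.
Compute the excess mass per unit of kink, $\hat b_j=(n_j-n_j')/(n\Delta_j)$.
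On each block, let $\hat b(\cdot)$ be the least squares polynomial of degree below $r$ fitted to the points $(y_j,\hat b_j)$.
\item For $y\in[y_j,y_{j+1})$, let
$\hat\psi(y)=n^{-1}\sum_i(1-g_i)\one\{Y_i>y_j\}-\tau(y)\hat b(y)$.
Replace $\tau$ by the $L^2$ projection of $\tau+\hat\psi/(LL_1^2)$ onto $\mathcal K$.
\end{enumerate}
All members of a cohort face the same schedule, and the schedule changes $O(\log N)$ times.
When $\kappa=0$, every $\tau^\sharp$ is an ordinary progressive bracket system.

\begin{thm}\label{thm:learn}
Let Assumption~\ref{a:reg} hold.
In (ii) and (iii), let $L$ exceed a constant depending on $r$ and $\kappa$.
\begin{enumerate}
\item[(i)] The bracket policy has regret $\lesssim N^{1/(2r+1)}+N\sigma^2$.
\item[(ii)] Every policy has regret $\gtrsim N^{1/(2r+1)}$, even if it observes each unit's utility function after her choice.
\item[(iii)] Fix an integer $m\ge1$.
Every policy whose marginal rates are $C^m$, with $m$th derivative bounded by a fixed constant, has regret $\gtrsim N^{(m-1)/(2m-1)}$.
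The implicit constant depends on $m$ and on this bound.
\end{enumerate}
\end{thm}

For $\sigma\lesssim N^{-r/(2r+1)}$, bunching is thus as useful as observing preferences, up to a constant factor.
For Lipschitz densities the regret has order $N^{1/3}$, and the exponent tends to zero as $r$ grows.
By (iii), randomized trials of very smooth schedules cannot do much better than $\sqrt N$, however smooth the population is.

\section{Conclusion}\label{sec:conc}

The information in a cross-section about the elasticity is governed by the roughness of the tax schedule.
An isolated kink of fixed size requires extrapolation.
Changes of slope and fine bracket systems do not, and the latter allow a government to find the optimal tax at the full-information rate.

Several limits remain.
Theorem~\ref{thm:main} takes $(s,L)$ as known and requires $s\le1$, and its critical value is conservative by a constant factor.
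Notches and participation responses are not covered.
Frictions are confined to known cells or windows, and we do not claim that the term $N\sigma^2$ is optimal.
Frictions that make taxpayers ignore small kinks altogether lie outside the model and would limit how fine a useful bracket system can be.

\begin{thebibliography}{99}\small
\bibitem{} Armstrong, T., M. Koles\'ar, and S. Kwon (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.
\bibitem{} Bertanha, M., A. McCallum, and N. Seegert (2023). Better bunching, nicer notching. \emph{Journal of Econometrics} 237(2).
\bibitem{} Blomquist, S., A. Kumar, C.-Y. Liang, and W. Newey (2015). Individual heterogeneity, nonlinear budget sets, and taxable income. cemmap working paper 21/15.
\bibitem{} Blomquist, S., W. Newey, A. Kumar, and C.-Y. Liang (2021). On bunching and identification of the taxable income elasticity. \emph{Journal of Political Economy} 129, 2320--2343.
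\bibitem{} Broder, J., and P. Rusmevichientong (2012). Dynamic pricing under a general parametric choice model. \emph{Operations Research} 60, 965--980.
\bibitem{} Cesa-Bianchi, N., R. Colomboni, and M. Kasy (2025). Adaptive maximization of social welfare. \emph{Econometrica} 93; arXiv:2310.09597.
\bibitem{} Chetty, R., J. Friedman, T. Olsen, and L. Pistaferri (2011). Adjustment costs, firm responses, and micro vs.\ macro labor supply elasticities. \emph{Quarterly Journal of Economics} 126, 749--804.
\bibitem{} Dai, Y., T. Lin, and A. Slivkins (2026). The power of two choices in dynamic pricing: As good as full feedback, instance-wise. arXiv:2611.10345.
\bibitem{} Donoho, D. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22, 238--270.
\bibitem{} Ekeland, I., J. Heckman, and L. Nesheim (2004). Identification and estimation of hedonic models. \emph{Journal of Political Economy} 112, S60--S109.
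\bibitem{} Goff, L. (2026). Partial identification from bunching at kinks and notches. arXiv:2205.10310.
\bibitem{} Hoderlein, S., and E. Mammen (2007). Identification of marginal effects in nonseparable models without monotonicity. \emph{Econometrica} 75, 1513--1518.
\bibitem{} Huang, K. (2026). Weak identification in bunching designs: Rare events and counterfactual uncertainty. arXiv:2610.40719.
\bibitem{} Kleinberg, R., and T. Leighton (2003). The value of knowing a demand curve. \emph{Proceedings of FOCS}, 594--605.
\bibitem{} Pollinger, S. (2024). Kinks know more: Policy evaluation beyond bunching with an application to solar subsidies. Working paper.
\bibitem{} Saez, E. (2001). Using elasticities to derive optimal income tax rates. \emph{Review of Economic Studies} 68, 205--229.
\bibitem{} Saez, E. (2010). Do taxpayers bunch at kink points? \emph{American Economic Journal: Economic Policy} 2(3), 180--212.
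\bibitem{} Song, M. (2024). Identification and inference in general bunching designs. arXiv:2411.03625.
\bibitem{} Stein, E. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.
\bibitem{} Wilson, R. (1993). \emph{Nonlinear Pricing}. Oxford University Press.
\end{thebibliography}

\appendix
\section*{Appendix}
\section{Technical Lemmas and Proofs}

\subsection{Lemmas}

\begin{lemA}[Whitney extension; Stein, 1970, Chapter VI, Theorem 4]\label{l:wh}
Let $E\subset\R^2$ be compact and $s\in(0,1]$.
Suppose $\phi:E\to\R$ and $v:E\to\R^2$ are bounded by $M$ and satisfy, for $x,x'\in E$,
\[
|v(x')-v(x)|\le M|x'-x|^s,\qquad|\phi(x')-\phi(x)-v(x)\cdot(x'-x)|\le M|x'-x|^{1+s}.
\]
Then $\phi$ has a $C^1$ extension to $\R^2$ with gradient $v$ on $E$.
The extension, its gradient, and the $s$-H\"older constant of its gradient are bounded by $CM$, where $C$ does not depend on $E$.
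\end{lemA}

\begin{lemA}\label{l:rat}
Every $C^1$ function $H(y,\tau)$ from the rectangle to $[0,1]$ with positive partial derivatives is generated by a quasi-linear population satisfying Assumption~\ref{a:util}.
\end{lemA}

\begin{lemA}\label{l:z}
Problem \eqref{e:D} has a solution $q^*$ defined on $[t_-,t_+]$ with values in $[0,1]$.
Suppose $D=D(\ep)>0$, and let $z=\bk-q^*$ and $S=\int_{W(\ep)}z\bk\,d\nu$.
Then $S\ge D^2$.
Let $\Phi:W(\ep)\times[0,1]\to\R$ satisfy $\beta_1\le\partial_k\Phi\le\beta_2$ and $[\Phi(\cdot,k)]_s\le\Lambda$ for all $k$.
Then
\[
\beta_1-\Lambda\ep\ \le\ \frac1S\int_{W(\ep)}z(x)\,\Phi(x,\bk(x))\,d\nu(x)\ \le\ \beta_2+\Lambda\ep .
\]
\end{lemA}

\subsection{Proofs of Lemmas}

\paragraph{Proof of Lemma~\ref{l:rat}.}
Extend $H$ continuously to all $\tau\in\R$, with slope one in $\tau$ outside $[\tau_-,\tau_+]$.
For $U$ uniform on $(0,1)$, let $R_U(y)$ solve $H(y,R_U(y))=U$.
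This function is continuous and strictly decreasing.
Hence $u=c-\int_{y_-}^y(1-R_U)$ satisfies Assumption~\ref{a:util}, and $P(R_U(y)\le\tau)=P(U\le H(y,\tau))=H(y,\tau)$ on the rectangle. \qed

\paragraph{Proof of Lemma~\ref{l:z}.}
A H\"older function on a subset of $\R$ extends to $\R$ with the same constant.
Truncating it to $[0,1]$ increases neither the constant nor the objective.
A minimizer therefore exists by the Arzel\`a--Ascoli theorem.

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(W(\ep),\nu)$, and put $m_z=\langle z,q^*\rangle$.
The feasible set is convex, so $\langle z,q\rangle\le m_z$ for every feasible $q$.
It is also symmetric and contains the constants.
Thus $m_z\ge0$, and for every H\"older function $h$,
\begin{equation}\label{e:orth}
|\langle z,h\rangle|\le\ep\,m_z[h]_s .
\end{equation}
Moreover $S=D^2+m_z$.

By the mean value theorem, $\langle z,\Phi(\cdot,\bk)-\Phi(\cdot,q^*)\rangle\ge\beta_1D^2$.
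The map $k\mapsto\beta_2k-\Phi(x,k)$ is Lipschitz with constant $\beta_2-\beta_1$.
Hence $h=\beta_2q^*-\Phi(\cdot,q^*)$ has $[h]_s\le(\beta_2-\beta_1)/\ep+\Lambda$.
By \eqref{e:orth},
\[
\langle z,\Phi(\cdot,q^*)\rangle=\beta_2m_z-\langle z,h\rangle\ge\beta_1m_z-\Lambda\ep\,m_z .
\]
Adding the two bounds and using $m_z\le S$ gives the left inequality.
The right one follows by applying it to $-\Phi$. \qed

\subsection{Proofs of the Main Results}

\subsubsection{Proof of Proposition~\ref{p:obs}}
The function $y\mapsto u_i(A(y),y)$ is continuous and strictly quasi-concave, so it has a unique maximizer.
Its right derivative is $\partial_cu_i\cdot(R_i-\tau(y))$, where $R_i=R_i(y,A(y))$.
Thus $R_i>\tau(y)$ implies $Y_i^*>y$.

Conversely, let $Y_i^*>y$.
For small $\delta>0$, the bundle $(A(Y_i^*)-\delta,Y_i^*)$ is preferred to $(A(y),y)$.
Quasi-concavity gives
\[
\partial_cu_i\cdot\{A(Y_i^*)-\delta-A(y)\}+\partial_yu_i\cdot(Y_i^*-y)\ge0,
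\]
with derivatives taken at $(A(y),y)$.
Since $A(Y_i^*)-A(y)\le(1-\tau(y))(Y_i^*-y)$, we obtain $R_i>\tau(y)$.
This proves the first claim.

The curve $\gamma$ is Lipschitz, with $d\log y_t/dt=1-k$, $d\omega_t/dt=k$, and $dA(y_t)=(1-\tau_t)\,dy_t$.
Hence $H\circ\gamma$ has derivative $a(1-k)+bk=f$.
Finally, $y_Z\le y$ if and only if $Z\le\log y+\omega(y)$, and this event has probability $H(y,A(y),\tau(y))$. \qed

\subsubsection{Proof of Theorem~\ref{thm:id}}
\paragraph{Part (i).}
Concavity gives $|A(y_{t'})-A(y_t)-(1-\tau_t)(y_{t'}-y_t)|\le|\tau_{t'}-\tau_t|\,|y_{t'}-y_t|$.
By Lemma~\ref{l:wh}, there is a $C^1$ function $\tilde A(y,\tau)$ with value $A(y_t)$ and gradient $(1-\tau_t,0)$ at each $(y_t,\tau_t)$.

Let $\phi$ be the difference of the functions $H$ of two observationally equivalent populations.
Then $G(y,\tau)=\phi(y,\tilde A(y,\tau),\tau)$ vanishes on $\Gamma$.
Roughness implies $x_0\in\Gamma$, because $\Gamma$ is closed.
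So $G(x_0)=0$, and roughness forces $\nabla G(x_0)=0$.
This means that
\[
\mathcal X\phi:=\partial_y\phi+(1-\tau)\partial_c\phi\qquad\text{and}\qquad\partial_\tau\phi
\]
vanish at $\gamma(t_0)$.
The two populations therefore share $a(t_0)$ and $b(t_0)$.

\paragraph{Part (iii).}
Consider the $C^\infty$ functions that vanish at $\gamma(t)$ for all $t$ in the interval.
The difference $\phi$ is one of them.
By the argument for (i), this class is closed under $\mathcal X$ and $\partial_\tau$.
It is therefore closed under $\mathcal X\partial_\tau-\partial_\tau\mathcal X=\partial_c$, and hence under $\partial_y$.
So all derivatives of $\phi$ vanish at these points.
If $\phi$ is analytic, it is identically zero.

\paragraph{Part (ii).}
Use coordinates $x=(\log y,\omega)$, in which $\nabla H=(a,b)$, and let $(\bar a,\bar b)=\nabla H(x_0)$.
Fix $\theta'>0$.
We first find $a'>0$ and a $C^1$ function $G$ that vanishes at $x_0$ and on $\Gamma$ near $x_0$, with
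\[
\nabla G(x_0)=(a',\theta'a')-(\bar a,\bar b).
\]
If $x_0$ is not an accumulation point of $\Gamma$, take $a'=1$ and $G$ affine.
Otherwise, since $\Gamma$ is monotone, its chords at $x_0$ have a limit direction $(p_1,p_2)\ne0$ with $p_1,p_2\ge0$.
This direction is orthogonal to the nonzero gradient of the function in the definition of smoothness.
Set $a'=(\bar ap_1+\bar bp_2)/(p_1+\theta'p_2)$.
The required gradient is then also orthogonal to $(p_1,p_2)$, so a multiple of that function works.

For small $\rho>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near zero, vanishes beyond $\rho$, and satisfies $u|\chi'(u)|\le\rho$.
This is possible because $\int_0^\rho du/u=\infty$.
Put $H'(x)=H(x)+G(x)\chi(|x-x_0|)$.
Since $G(x)=O(|x-x_0|)$, uniformly on $|x-x_0|\le\rho$ we have
\[
\nabla H'=(1-\chi)(\bar a,\bar b)+\chi\,(a',\theta'a')+o(1)\qquad\text{as }\rho\to0 .
\]
For small $\rho$, $H'$ has positive partial derivatives.
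It has values in $[0,1]$ because $0<H(x_0)<1$, and it equals $H$ on $\Gamma$.
By Lemma~\ref{l:rat}, it belongs to an observationally equivalent population, whose elasticity at $t_0$ is $\theta'$. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}
\paragraph{Step 1: the mean of $M_n$.}
Let $\ep$ be any value with $D(\ep)>0$.
For each fixed $k\in[0,1]$, the function $t\mapsto a(t)\{1+(\theta(t)-1)k\}$ is $s$-H\"older with constant $2L^2$, and it is affine in $k$.
So for the midpoint $x$ of a cell $I$,
\[
\bar f(x)=a(x)\{1+(\theta(x)-1)\bk(x)\}+e(x),\qquad|e(x)|\le2L^2(|I|/2)^s .
\]
Fix $\vartheta\in[1/L,L]$, and note that $1+(\vartheta-1)k\in[1/L,L]$.
Let $e_\vartheta=e/\{1+(\vartheta-1)\bk\}$.
Midpoints of distinct cells $I$ and $I'$ are at least $(|I|+|I'|)/2$ apart, so $[e_\vartheta]_s\le4L^3$.
Now $EM_n(\vartheta)=S^{-1}\int z\,\Phi(\cdot,\bk)\,d\nu$ with
\[
\Phi(x,k)=a(x)\frac{1+(\theta(x)-1)k}{1+(\vartheta-1)k}+e_\vartheta(x),\qquad
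\partial_k\Phi=\frac{a(x)(\theta(x)-\vartheta)}{\{1+(\vartheta-1)k\}^2}.
\]
We have $[\Phi(\cdot,k)]_s\le6L^3$.
The factor multiplying $\theta(x)-\vartheta$ in $\partial_k\Phi$ lies in $[L^{-3},L^3]$.
In both models, $|\theta(x)-\theta_0|\le L\ep$ on $W(\ep)$.
Lemma~\ref{l:z} therefore gives
\begin{equation}\label{e:mean}
|EM_n(\theta_0)|\le7L^4\ep,\qquad|EM_n(\vartheta)|\ge L^{-3}|\vartheta-\theta_0|-7L^4\ep .
\end{equation}
Observationally equivalent populations have the same function $EM_n$.
By \eqref{e:mean}, their elasticities differ by at most $14L^7\ep$.
Letting $\ep\downarrow\ep_\infty$ proves the upper bound in (iii), which is trivial if $\ep_\infty=1$.

\paragraph{Step 2: proof of (i).}
The case $\ep_n=1$ is trivial, so let $\ep$ be as in the procedure.
Since $\bar f\le L^2$ and $S\ge D^2$,
\[
\operatorname{Var}M_n(\vartheta)\le\frac{L^4D^2}{nS^2}\le\frac{L^4}{nD^2}\le L^4\ep^2 .
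\]
Coverage follows from \eqref{e:mean} and Chebyshev's inequality.
In the same way, $\operatorname{Var}\partial_\vartheta M_n(\vartheta)\le L^6\ep^2$.
Let $\Xi=\sup_\vartheta|M_n(\vartheta)-EM_n(\vartheta)|$.
Bounding $\Xi$ by the deviation at $\vartheta=1$ plus the integral of the deviation of the derivative gives $E\Xi\le(L^2+L^4)\ep$.

We have $|M_n(\hat\theta)|\le|M_n(\theta_0)|\le7L^4\ep+\Xi$.
By \eqref{e:mean}, both $\hat\theta$ and every $\vartheta\in\mathcal C_n$ are within a constant multiple of $\ep+\Xi$ of $\theta_0$.
Taking expectations proves (i).

\paragraph{Step 3: a least favorable pair along the curve.}
Let $H_0$ be the affine function of $\log y+\omega$ with slope $a_0$ and range $[1/4,3/4]$ on the rectangle.
It is generated by an isoelastic population with $\theta=1$, and its density \eqref{e:f} equals $a_0$.

Fix $\ep\in(0,1)$ and a small $\delta\in(0,1)$, and take $q^*$ from Lemma~\ref{l:z}.
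Put $w\equiv\delta\ep$ in the isoelastic model, and $w(t)=\delta\ep(1-|t-t_0|/\ep^{1/s})_+$ in the general model.
In both cases $w(t_0)=\delta\ep$, $[w]_s\le\delta$, and $[wq^*]_s\le2\delta$.
Hence
\[
\Psi(t,k)=\frac{1+w(t)k}{1+w(t)q^*(t)}\in[1/2,2]
\]
satisfies $[\Psi(\cdot,k)]_s\lesssim\delta$ for every $k\in[0,1]$.

For a cell $I$ of positive length with midpoint $x$, put $d_I=\int_I\{\Psi(t,k(t))-\Psi(x,k(t))\}\,dt$.
Then $|d_I|\lesssim\delta|I|^{1+s}$.
On $I$, let $\zeta$ be the multiple of the symmetric tent function, vanishing at the ends of $I$, for which $\int_I\zeta(t)\Psi(t,k(t))\,dt=-d_I$.
Its height is at most $4|d_I|/|I|\lesssim\delta|I|^s$.
Set $\zeta=0$ outside these cells.
The tents have disjoint interiors and vanish at their ends, so $\sup|\zeta|+[\zeta]_s\lesssim\delta$.
Define
\[
\theta_1=1+w,\qquad a_1=a_0\frac{1+\zeta}{1+wq^*},\qquad f_1=a_1\{1+(\theta_1-1)k\}.
\]
Both $a_1-a_0$ and $\theta_1-1$ have supremum and H\"older constant $\lesssim\delta$.
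Since $f_1(t)=a_0(1+\zeta(t))\Psi(t,k(t))$ and $\Psi$ is affine in $k$, the choice of $\zeta$ gives $\bar f_1(x)=a_0\Psi(x,\bk(x))$.
That is,
\begin{equation}\label{e:diff}
\bar f_1-a_0=a_0\frac{w\,(\bk-q^*)}{1+wq^*},\qquad\text{so}\qquad\int(\bar f_1-a_0)^2d\nu\le a_0^2\delta^2\ep^2D(\ep)^2 .
\end{equation}
Here we used that $w$ vanishes at midpoints outside $W(\ep)$.

\paragraph{Step 4: realizing the alternative.}
We construct a population in the model with $H_1(\gamma(t))=H_0(\gamma(t_-))+\int_{t_-}^tf_1$ and elasticity $1+\delta\ep$ at $t_0$.

In the isoelastic model, $\theta_1$ is constant and $\xi(t)=\log y_t+\theta_1\omega_t$ has derivative $1+wk\in[1,2]$.
Define $F$ by $F(\xi(t_-))=H_0(\gamma(t_-))$ and $F'(\xi(t))=a_1(t)$.
Continue $F'$ by constants over the range of $\log y+\theta_1\omega$ on the rectangle.
Then $H_1=F(\log y+\theta_1\omega)$ has the required values on the curve and is within $O(\delta)$ of $H_0$.
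For small $\delta$, $F$ extends to a distribution function, and Assumption~\ref{a:hold} holds.

In the general model, use coordinates $(\log y,\omega)$.
On the curve prescribe
\[
\phi(t)=\int_{t_-}^t(f_1-a_0),\qquad v(t)=(a_1(t)-a_0,\ \theta_1(t)a_1(t)-a_0).
\]
Then $\phi'=v\cdot(1-k,k)$, and $(1-k,k)$ is the velocity of the curve.
The $\ell^1$ distance between the points $t$ and $t'$ is $|t-t'|$, and $v$ has supremum and H\"older constant $\lesssim\delta$.
The Taylor remainder equals $\int_t^{t'}(v(u)-v(t))\cdot(1-k(u),k(u))\,du$, which is $O(\delta|t-t'|^{1+s})$.
So Lemma~\ref{l:wh} applies with $M\lesssim\delta$.
For small $\delta$, $H_1=H_0+\phi$ satisfies Assumptions~\ref{a:cont} and~\ref{a:hold}, and Lemma~\ref{l:rat} supplies the population.
In both models, the threshold for $\delta$ does not depend on the schedule, the cells, $t_0$, or $\ep$.

\paragraph{Step 5: lower bounds.}
Let $P_0$ and $P_1$ be the laws of one observation.
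Their atoms at $y_-$ agree.
Their atoms at $y_+$ differ by $\int(\bar f_1-a_0)\,d\nu$, and the atom of $P_0$ there is at least $1/4$.
By \eqref{e:diff} and the Cauchy--Schwarz inequality, $\chi^2(P_1,P_0)\lesssim\delta^2\ep^2D(\ep)^2$.

If $\ep<\ep_\infty$, then $P_1=P_0$ while the elasticities differ by $\delta\ep$.
This completes (iii).

For (ii), take $\ep=\ep_n/2$, so that $n\chi^2(P_1,P_0)\lesssim\delta^2$.
Fix $\delta$ so small that the total variation distance between $P_0^n$ and $P_1^n$ is at most $(1-2\alpha)/2$.
The two risks of any estimator then sum to at least $\delta\ep/2$.
Under $P_0^n$, a valid confidence set contains both elasticities with probability at least $(1-2\alpha)/2$.
Its expected diameter is therefore at least $(1-2\alpha)\delta\ep/2$. \qed

\subsubsection{Proof of Corollary~\ref{c:ex}}
We use one observation repeatedly.
Suppose $E,E'\subset W(\ep)$ each have $\nu$-mass at least $\mu$, and $\bk(x)-\bk(x')\ge d$ for all $x\in E$, $x'\in E'$.
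Suppose also that $\operatorname{diam}(E\cup E')^s\le\ep d/2$.
For any feasible $q$, the residuals on $E$ and $E'$ then differ by at least $d/2$.
So the pair contributes at least $\mu d^2/8$ to \eqref{e:D}.

(a) Put $l=\Delta+\sigma$.
The kink cell is an atom of $\nu$ with mass $l$ and $\bk=\Delta/l$, and $\bk=0$ elsewhere.
All other midpoints are at least $l/2$ away.
Taking $q=\bk$ shows that $D=0$ for $\ep\le l^{1+s}/(2\Delta)$.
Taking $q=0$ shows that $D^2\le\Delta^2/l$.
For $\ep\ge4l^{1+s}/\Delta$, pair the atom with an adjacent flat stretch whose length is of order $l$ and at most $l$.
This gives $D^2\gtrsim\Delta^2/l$, and the formula follows.

(b) Let $h=\ep^{1/s}$ be small.
Pairing two stretches of length a small multiple of $h$, one on each side of $t_0$, gives $D^2\gtrsim h$.
Conversely, let $q$ equal $k$ outside $(t_0-h,t_0+h)$ and be linear inside.
It takes values in $[0,1]$ and is Lipschitz with constant $1/(2h)$, so it is feasible and $D^2\le2h$.
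Thus $n\ep^2D^2\asymp n\ep^{2+1/s}$.

(d) The isoelastic claim holds because $D$ is bounded.
In the general model, let $h=\ep^{1/s}$.
If a cell with midpoint in $W(\ep)$ is longer than $4h$, it is the only such cell and $D=0$.
Otherwise $D^2\le\nu(W(\ep))\le6h$.

(c) Each kink cell has mass $\asymp1/J$ and $\bk\asymp1$, and $\bk=0$ elsewhere.
Hence $[\bk]_s\lesssim J^s$ and $\ep_n\gtrsim J^{-s}$.
The remaining lower bounds are given by (d).
Now let $\ep$ exceed a large multiple of $J^{-s}$, and pair each kink cell with the flat stretch after it.
Each pair inside $W(\ep)$ contributes $\gtrsim1/J$.
There are $J-1$ such pairs in the isoelastic model and $\gtrsim J\ep^{1/s}$ in the general model.
So $D^2\gtrsim1$ and $D^2\gtrsim\ep^{1/s}$, respectively. \qed

\subsubsection{Proof of Theorem~\ref{thm:learn}}
Since $|1-g_i|\le L$, the function $\psi(y,\cdot)$ is Lipschitz with constant $L_1$.
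By Assumption~\ref{a:reg}, it vanishes at $\tau^*(y)$.
So \eqref{e:V} gives, for every admissible $\tau$,
\begin{equation}\label{e:quad}
\frac1{2L}\|\tau-\tau^*\|^2\le V(\tau^*)-V(\tau)\le\frac{L_1}2\|\tau-\tau^*\|^2 .
\end{equation}

\paragraph{Part (i): one cohort.}
If $20m_0\sigma>1$, the claim follows from \eqref{e:quad}.
Otherwise $\epsilon\le1$.
Condition on the current $\tau\in\mathcal K$.
The tuning gives
\[
\frac{\epsilon}{4m_0}\le\lambda\le\frac{\epsilon}{m_0},\qquad\frac\lambda L\le\Delta_j\le(L+\kappa)\lambda\le\frac1L,\qquad B^{-r}\le\epsilon,\qquad\frac Bn\le2\epsilon^2 .
\]
The function $\tau^\sharp(y)+\kappa y$ is a nondecreasing step function, and $|\tau^\sharp-\tau|\le\Delta_j$ on bin $j$.
Hence $\tau^\sharp$ is admissible and $\|\tau^\sharp-\tau\|\lesssim\epsilon$.
Since $\sigma\le\lambda/5$, frictions do not affect any of the counts.

The distribution function of income is $H(y,\tau^\sharp(y))$.
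Expand $H$ at $(y_j,\tau(y_j))$ and write $b_\tau(y)=\partial_xH(y,\tau(y))$.
The right half of bin $j$ has probability $(\partial_yH-\kappa\,\partial_xH)\lambda/2+O(\lambda^2)$.
The left half has this probability plus $\Delta_jb_\tau(y_j)+O(\lambda^2)$.
Thus $E\hat b_j=b_\tau(y_j)+O(\lambda)$.
The bins are disjoint and have probability $O(\lambda)$, so for any numbers $u_j$,
\[
\operatorname{Var}\sum_ju_j\hat b_j\lesssim\frac1n\sum_j\frac{u_j^2\lambda}{\Delta_j^2}\lesssim\frac1{n\lambda}\sum_ju_j^2 .
\]

The function $b_\tau$ has a bounded $r$th derivative.
It is therefore uniformly within $O(B^{-r})$ of a function $\pi$ that is a polynomial of degree below $r$ on each block.
Least squares is an orthogonal projection of rank $rB$ that preserves $\pi$.
Consequently,
\[
E\,\lambda\sum_j(\hat b(y_j)-\pi(y_j))^2\lesssim B^{-2r}+\lambda^2+B/n\lesssim\epsilon^2 .
\]
Each block contains at least $r$ equally spaced grid points.
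For polynomials of degree below $r$, this discrete norm is equivalent to the $L^2$ norm, uniformly in the number of points.
Indeed, on the rescaled block the discrete Gram matrices are nonsingular and converge to the continuous one.
So $E\|\hat b-b_\tau\|^2\lesssim\epsilon^2$.

The first term of $\hat\psi(y)$ has variance at most $L^2/n$ and mean $E[(1-g_i)\one\{R_i(y_j)>\tau(y_j)\}]$.
The events $\{R_i(y)>\tau(y)\}$ are nested in $y$, and their probabilities change by $O(\lambda)$ across a bin.
Replacing $y_j$ by $y$ in the mean therefore changes it by $O(\lambda)$.
We conclude that
\begin{equation}\label{e:psi}
E\|\hat\psi-\psi(\cdot,\tau(\cdot))\|^2\lesssim\epsilon^2 .
\end{equation}

\paragraph{Part (i): all cohorts.}
Let $d=\tau-\tau^*$.
Pointwise in $y$, we have $d\psi\le-d^2/L$ and $|\psi|\le L_1|d|$.
Hence $\{d+\psi/(LL_1^2)\}^2\le\varrho^2d^2$.
Projection onto $\mathcal K$ is nonexpansive and fixes $\tau^*$.
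Let $e_\ell^2=E\|\tau-\tau^*\|^2$ at the start of cohort $\ell$.
By \eqref{e:psi},
\[
e_{\ell+1}\le\varrho\,e_\ell+O(\varrho^{\ell r/(2r+1)}+\sigma),\qquad\text{so}\qquad e_\ell\lesssim\varrho^{\ell r/(2r+1)}+\sigma .
\]
By \eqref{e:quad}, each member of cohort $\ell$ contributes $O(\varrho^{2\ell r/(2r+1)}+\sigma^2)$ to the regret.
Every cohort that begins by time $N$ has $\varrho^{-\ell}\lesssim N$.
Summing the geometric series proves (i).

\paragraph{A baseline population.}
Let $g_i=0$, $\beta=\kappa+1$, $p=3\beta+1$, and $R_i(y)=\xi_i-\beta y$.
Let $\xi_i$ have survival function $\bar F(u)=\{2(\beta+u)/\beta\}^{-p}$ for $u\ge-\beta/2$, with density $f_\xi$.
Its inverse hazard rate is $\mu(u)=(\beta+u)/p$.
With $u=x+\beta y$, we have $\psi=f_\xi(u)(\mu(u)-x)$.
So $\tau^*(y)=(1+y)/3$, and Assumption~\ref{a:reg} holds for large $L$.

\paragraph{Part (ii).}
The map $u^*(y)=\beta y+\tau^*(y)$ has range $[1/3,\beta+2/3]$.
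Cut this range into $B=\lceil N^{1/(2r+1)}\rceil$ intervals $[u_j,u_j+h]$.
Fix a smooth $\varphi\ne0$ with compact support in $(0,1)$ and integral zero.
For $\iota\in\{0,1\}^B$, add $\delta h^r\sum_j\iota_j\varphi((u-u_j)/h)$ to the hazard rate of $\xi_i$, and let $\mu_\iota$ be the new inverse hazard rate.

The difference $\mu_\iota-\mu$ has $C^r$ norm $O(\delta)$, so $\mu_\iota'\in[1/(2p),1/2]$ for small $\delta$.
The optimum $\tau^*_\iota(y)$ is the unique solution of $\mu_\iota(x+\beta y)=x$.
It is within $O(\delta)$ of $\tau^*$, has slope at least $\beta/(2p)$, and has bounded derivatives up to order $r$.
Assumption~\ref{a:reg} thus holds for all $\iota$ with one value of $L$.

Let $I_j$ be the preimage of $[u_j,u_j+h]$ under $u^*$.
The increasing maps $u-\mu_\iota(u)$ and $u-\mu(u)$ agree at every $u_j$.
Hence $\tau^*_\iota$ on $I_j$ depends only on $\iota_j$, and it equals $\tau^*$ there if $\iota_j=0$.
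The map $x\mapsto\mu_\iota(x+\beta y)-x$ is $1$-Lipschitz, so $|\tau^*_\iota-\tau^*|\ge|\mu_\iota(u^*)-\mu(u^*)|$.
If $\iota_j=1$, this gives
\[
\int_{I_j}(\tau_\iota^*-\tau^*)^2\,dy\gtrsim\delta^2h^{2r+1}.
\]

Because $\varphi$ integrates to zero, changing $\iota_j$ alters the density of $\xi_i$ only on one interval, and by $O(\delta h^r)$.
The Kullback--Leibler divergence between the two laws of $(\xi_1,\dots,\xi_N)$ is therefore $\lesssim N\delta^2h^{2r+1}\lesssim\delta^2$.
Fix $\delta$ so that their total variation distance is at most $1/2$.
The variable $\xi_i$ determines the utility function.
Applying the two-point bound on each $I_j$ and averaging over $\iota$ (Assouad's argument) gives, for each $i$,
\[
2^{-B}\sum_\iota E_\iota\|\tau_i-\tau^*_\iota\|^2\gtrsim Bh^{2r+1}\asymp N^{-2r/(2r+1)} .
\]
Summing over $i$ and using \eqref{e:quad} proves (ii).

\paragraph{Part (iii).}
We adapt the uninformative-price argument of Broder and Rusmevichientong (2012).
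For small $\delta\ge0$, replace the baseline $R_i$ by $\tau^*+(R_i-\tau^*)/(1+\delta)$.
Its slope is below $-\kappa$ if $\delta(\kappa+1/3)<1$.
With $u=\beta y+\tau^*+(1+\delta)(x-\tau^*)$, a direct calculation gives
\[
\psi_\delta(y,x)=\frac{f_\xi(u)}p\{(3\beta-\delta)\tau^*(y)-3\beta(1+\delta)x\}.
\]
So Assumption~\ref{a:reg} holds with optimum $\tau^*_\delta=\tau^*(3\beta-\delta)/\{3\beta(1+\delta)\}$, and $\|\tau^*_\delta-\tau^*\|\ge\delta/6$.

Let $\tau=\tau^*+d$ be a schedule allowed in (iii).
Its derivatives up to order $m$ are bounded, and it has no kinks, so incomes are exact.
Income has distribution function $1-\bar F(U_\delta(y))$ on $[0,1)$, where $U_\delta=\beta y+\tau^*+(1+\delta)d$.
Admissibility gives $U_\delta'\ge1-\delta(\kappa+1/3)\ge1/2$ for small $\delta$.
Hence the density $f_\xi(U_\delta)U_\delta'$ and the atoms at $0$ and $1$ are bounded away from zero.
Relative to the baseline, the density changes by $O(\delta(|d|+|d'|))$ and the atoms by $O(\delta\sup|d|)$.
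By the Sobolev and Gagliardo--Nirenberg inequalities on $[0,1]$, the Kullback--Leibler divergence of one income is
\[
\lesssim\delta^2(\|d\|^2+\|d'\|^2)\lesssim\delta^2\|d\|^{2(1-1/m)} .
\]

Let $\rho=N^{-1}\sum_iE_0\|\tau_i-\tau^*\|^2$, computed under the baseline.
By the chain rule and Jensen's inequality, the divergence between the two laws of the full history is $\lesssim N\delta^2\rho^{1-1/m}$.
Set $\delta^2=\delta_0N^{-m/(2m-1)}$ for a small constant $\delta_0$.

If $\rho\ge\delta^2$, the regret at the baseline is $\gtrsim N\delta^2$ by \eqref{e:quad}.
Otherwise the divergence is $\lesssim\delta_0^{(2m-1)/m}$, so the total variation distance is at most $1/2$.
Then, for every $i$,
\[
E_0\|\tau_i-\tau^*\|^2+E_\delta\|\tau_i-\tau^*_\delta\|^2\ge\|\tau^*-\tau^*_\delta\|^2/4\gtrsim\delta^2 .
\]
In either case the regret is $\gtrsim N\delta^2\asymp N^{(m-1)/(2m-1)}$. \qed

\end{document}
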